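\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sA}{\mathscr A}
\newcommand{\Nb}{\mathsf{Nb}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
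\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title{\'Etale cohomology over semirings and the real places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the \'etale cohomology of $\Gm$ on the punctured spectrum of the semiring of totally nonnegative integers of a number field is, in every degree, the compactly supported cohomology of Artin--Verdier duality. More generally, for an arithmetic variety of any dimension, the \'etale cohomology of its model over $\bN$ defined by strict positivity is cohomology relative to the real locus. We also determine the line bundles on the archimedean part of any flat projective scheme over $\bN$ with a nonnegative real point.
\end{abstract}

\maketitle
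\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the \'etale cohomology of schemes over semirings, and what it knows about the real places of arithmetic. We begin with the arithmetic.

If $F$ is a totally imaginary number field, then $\Spec(\sO_F)$ behaves in the \'etale topology like a closed three-manifold. The group $H^3(\Gm)$ is $\bQ/\bZ$, the higher groups vanish, and class field theory takes the form of a Poincar\'e duality. As soon as $F$ has a real place, there is $2$-torsion in infinitely many degrees. The customary repair is to splice in the Tate cohomology of $\Gal(\bC/\bR)$ by hand, which gives the groups $H^i_{\mathrm c}$ of Milne's book~\cite[II.2]{Milne}. Milne remarks there that this definition was chosen to make duality work, and that he does not know whether an Arakelov variety has reasonable \'etale cohomology groups.

Borger and Jun~\cite{BJ} propose that the missing information should be put in the structure sheaf. In their view, positivity is integrality at a real place, and the semiring $\bR_+$ is the analogue of $\bZ_p$. As a response to Milne, they show that $H^1_{\mathrm c}(\Gm)$, the narrow class group, classifies reflexive modules of rank $1$ over the semiring $\sO_{F_+}$ of totally nonnegative integers. This concerns one degree only, and they also show that the usual Picard group of $\sO_{F_+}$ can give the wrong answer. So the real test of the proposal remains:

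\vspace{3mm}
\emph{Does ordinary \'etale cohomology, applied to schemes over $\bN$, produce the contribution of the real places by itself?}
\vspace{3mm}

We will show that it does. We use the textbook definition: a morphism is \emph{\'etale} if it is flat and of finite presentation and its diagonal is an open immersion. Over semirings this has some unexpected instances. For example, $\bQ(\sqrt2)\cap\bR_+$ is \'etale over $\bQ_+$, although it is not finitely generated as a module. All cohomology of schemes below is \'etale cohomology.

Let $U\subseteq\Spec(\sO_{F_+})$ be the open subscheme where $2$ or $3$ is invertible. We call it the \emph{punctured spectrum}. If $F$ is totally real, it is the complement of the unique closed point. Otherwise nothing is removed.

\begin{theorem}\label{thm:A}
Let $F$ be a number field with a real place. Then $U$ is flat and of finite presentation over $\bN$, and for all $i\geq0$ there is a canonical isomorphism
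$$H^i(U,\Gm)\cong H^i_{\mathrm c}(\Spec(\sO_F),\Gm).$$
Thus $\Pic(U)$ is the narrow class group, $H^2(U,\Gm)=0$, $H^3(U,\Gm)=\bQ/\bZ$, and the higher groups vanish.
\end{theorem}

In particular, $\Spec(\bN)$ minus its closed point has the cohomology one expects of the compactification of $\Spec(\bZ)$. The Brauer groups $\Br=H^2(-,\Gm)$ follow the analogy too. We find $\Br(\bR_+)=0$, as for $\bZ_p$, and the semifield $F_+$ of totally nonnegative elements of $F$ has its own reciprocity law:
$$0\longrightarrow\Br(F_+)\longrightarrow\bigoplus_{v\text{ finite}}\Br(F_v)\longrightarrow\bQ/\bZ\longrightarrow0.$$

Theorem~\ref{thm:A} comes from a comparison theorem valid in every dimension. Let $X$ be a flat quasi-projective scheme over $\bZ$, and let $K\subseteq X(\bR)$ be compact and nonempty. The regular functions which are strictly positive on $K$, together with $0$, define a flat scheme $X_+$ over $\bN$. Its base change to $\bZ$ is $X$, and $X_+(\bR_+)=K$. When $X$ is projective and $K=X(\bR)$, the model $X_+$ involves no choices, is of finite presentation, and has a N\'eron mapping property at the real place~(\ref{pro:neron}).

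\begin{theorem}\label{thm:B}
Suppose $X_\bQ$ is smooth and $K$ is semialgebraic.
\begin{enumerate}
\item There is a long exact sequence
$$\cdots\to H^i(X_+,\Gm)\to H^i(X,\Gm)\to\bigoplus_{j\geq0}H^{i-2j}(K,\bZ/2)\to H^{i+1}(X_+,\Gm)\to\cdots.$$
\item Every commutative separated \'etale group scheme $G$ of finite type over $X$ has a canonical \'etale model $G_+$ over $X_+$, and there is a long exact sequence
$$\cdots\to H^i(X_+,G_+)\to H^i(X,G)\to H^i_{\Gal(\bC/\bR)}(K,G)\to H^{i+1}(X_+,G_+)\to\cdots.$$
\end{enumerate}
\end{theorem}

Here $K$ has its Euclidean topology, and the third term in (2) is equivariant sheaf cohomology. No real points occur in the definition of the \'etale topology, so they have to be produced from the algebra. This is the central step~(\ref{thm:covers}): on an affine piece of $X_+$, every nonzero \'etale algebra has a continuous real section over the whole of $K$.

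In degree $1$ we can treat other positive models as well. Let $Y\subseteq\mathbb P^m_\bN$ be defined by homogeneous equations. Let $Y^\circ$ be the union of the open subschemes $Y_{ng}$, where $n\geq2$ and $g$ is a form of positive degree in which every monomial of that degree occurs. It has the same base change to $\bZ$ and the same $\bR_+$-points as $Y$.

\begin{theorem}\label{thm:C}
Suppose $Y$ is flat over $\bN$ and $Y(\bR_+)\neq\emptyset$. Then line bundles on $Y^\circ$ are equivalent to line bundles on $Y_\bZ$ with an orientation along $Y(\bR_+)$.
\end{theorem}

We do not know the higher cohomology of $Y^\circ$ in general, nor whether theorems~\ref{thm:A} and~\ref{thm:B} hold in the fppf topology. Also, positivity records signs and not metrics, so the Arakelov Picard group does not appear.

\vspace{3mm}
\emph{Contents of the sections.}
Sections~\ref{sec:prelim}--\ref{sec:model} set up the commutative algebra and construct $X_+$. Section~\ref{sec:covers} describes its \'etale covers. Sections~\ref{sec:cohomology} and~\ref{sec:hensel} prove theorem~\ref{thm:B}, section~\ref{sec:fields} proves theorem~\ref{thm:A}, and section~\ref{sec:lines} proves theorem~\ref{thm:C}. Section~\ref{sec:hensel} is not needed for number fields.

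\vspace{3mm}
\emph{Previous work.}
We work in the scheme theory of To\"en--Vaqui\'e~\cite{TV} and Borger--Jun~\cite{BJ}. For its equivalence with the language of semiringed spaces, see~\cite[5.3]{BJ}, \cite{GKMX}, and~\cite{Lorscheid}. The closest earlier result is~\cite[1.3]{BJ}, described above, which implements the idea of Deligne--Ribet~\cite{DR} that a trivialization at a real place is an orientation. Culling~\cite{Culling} studied finite \'etale covers over semirings. Zelich~\cite[\S1.1]{Zelich} showed that nonzero reduced finite flat $\bR_+$-algebras have real points.

Sites with the real points added by hand are classical. We mention the Artin--Verdier site~\cite{Bienenfeld} and Scheiderer's gluing of the \'etale and real \'etale topologies~\cite{Scheiderer}. Durov~\cite{Durov} and Haran~\cite{Haran} compactify $\Spec(\bZ)$ using other generalizations of rings. Our main outside inputs are the archimedean representation theorem of real algebra and, in section~\ref{sec:hensel}, a comparison theorem of Benoist~\cite{Benoist} and the approximation method of Coste--Ruiz--Shiota~\cite{CRS}.

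\section{Preliminaries}\label{sec:prelim}

Semirings are commutative, and our terminology is that of~\cite{BJ}. We write $A_\bZ=\bZ\otimes_\bN A$, which contains $A$ when $A$ is additively cancellative. We write $a\leq b$ if $b=a+c$ for some $c$. The Boolean semifield is denoted $\bB$.

We use three facts from~\cite[2.5, 3.5, 3.6]{BJ}. A flat module over a cancellative or negative-free semiring has the same property. A module is flat if and only if it is a filtered colimit of finite free modules. It is also flat if and only if, for every linear relation $rx=sx$ among elements $x=(x_1,\dots,x_m)$, there are a matrix $a$ and elements $y$ with $x=ay$ and $ra=sa$.

The second fact implies that a flat $\bN$-module has the \emph{Riesz property}: if $x\leq a+b$, then $x=a'+b'$ with $a'\leq a$ and $b'\leq b$. It also gives the following criterion, a form of which is~\cite[1.3.4]{Zelich}.

\begin{lemma}\label{lem:ff}
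A flat $A$-algebra $B$ is faithfully flat if $IB\neq B$ for every proper ideal $I$ of $A$.
\end{lemma}
\begin{proof}
Write $B$ as a filtered colimit of finite free modules $L$, with compatible lifts $v\in L$ of $1$. The coordinates of $v$ generate the unit ideal, so there is a linear map $\lambda\colon L\to A$ with $\lambda(v)=1$. For any module $M$, inserting $v$ gives a diagram
$$M\longrightarrow L\otimes M\rightrightarrows L\otimes L\otimes M,$$
and applying $\lambda$ to the first factor shows it is an equalizer. Passing to the colimit, we see that $A\to B$ is pure. Now apply~\cite[4.12]{BJ}.
\end{proof}

\begin{definition}
Let $B$ be an $A$-algebra with multiplication $\mu\colon B\otimes_AB\to B$. A \emph{separability element} is an $e\in B\otimes_AB$ such that
$$\mu(e)=1,\qquad (b\otimes1)e=(1\otimes b)e\quad\text{for all }b\in B.$$
We say $B$ is \emph{\'etale} if it is flat, finitely presented, and has a separability element.
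\end{definition}

For finitely generated $B$, the last condition says that the diagonal is an open immersion. Indeed, $\mu$ identifies $(B\otimes_AB)[1/e]$ with $B$. Conversely, cover an open diagonal by finitely many principal open sets, defined by elements $f_i$. For large $N$, choose $c_i$ with $\sum c_i\mu(f_i)^N=1$, and take $e=\sum(c_i\otimes1)f_i^N$.

\'Etale maps are stable under composition and base change, and they include the maps $A\to A[1/a]$. The \emph{\'etale topology} is generated by the finite families of \'etale algebras whose product is faithfully flat. We use the big site, on semirings of at most continuum cardinality. This topology lies between the Zariski and fpqc topologies, so $H^1(-,\Gm)$ is the Picard group, by~\cite[1.1]{BJ}.

\begin{definition}
A semiring $A$ is \emph{archimedean} if it is cancellative, some integer $n\geq2$ is invertible in it, and every element is $\leq$ some natural number. We write $K_A=\Hom(A,\bR_+)$, which is then compact under pointwise convergence. A \emph{small constant} is an element $n^{-j}$ with $j$ sufficiently large.
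\end{definition}

\begin{proposition}\label{pro:rep}
If $A$ is archimedean and $f\in A_\bZ$ is strictly positive on $K_A$, then $f\in A$.
\end{proposition}
\begin{proof}
We use the representation theorem of Stone, Krivine, Kadison, and Dubois~\cite[\S6]{BSS}: if $S$ is a subsemiring of a ring $D$ with $D=\bZ+S$, and $g\in D$ is strictly positive under every homomorphism $D\to\bR$ nonnegative on $S$, then $mg\in S$ for some $m\geq1$.

Thus $m(f-\varepsilon)\in A$ for a small constant $\varepsilon$ and some $m$. Choose $N\in\bN$ with $f+N\in A$, and write $n^j=qm+r$ with $0\leq r<m$. Then
$$n^jf=qm(f-\varepsilon)+r(f+N)+(qm\varepsilon-rN).$$
For large $j$ the last term lies in $\bN[1/n]$. So $n^jf\in A$, and hence $f\in A$.
\end{proof}

\section{Semirings of positive functions}\label{sec:positive}

An \emph{affine pair} $(D,K)$ is a ring $D$ in which some integer $n\geq2$ is invertible, together with a nonempty compact subset $K\subseteq\Hom(D,\bR)$. By the Stone--Weierstrass theorem, $D$ has dense image in $C(K,\bR)$. An element or vector is \emph{positive} if all its entries are strictly positive on $K$. Put
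$$D_+=\{0\}\cup\{f\in D\mid f\text{ is positive}\}.$$
This is a negative-free archimedean semiring with $(D_+)_\bZ=D$. We have $K_{D_+}=K$, because for $s\notin K$ density on $K\cup\{s\}$ gives a positive element which is negative at $s$. A \emph{map} $(D,K)\to(D',K')$ is a ring homomorphism under which $K'$ maps into $K$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item Let $c$ be a vector and $M$ a matrix over $D$. Suppose that for each $k\in K$, the set $C_k=\{w\in\bR^l\mid c(k)+M(k)w>0\}$ is nonempty. Then there exist $w\in D^l$ with $c+Mw$ positive, and their values at any $k$ are dense in $C_k$.
\item Suppose a linear system $Qy=z$ over $D$ has a solution. Suppose that for each $k\in K$, the matrix $Q(k)$ is surjective and $Q(k)y=z(k)$ has a real solution $y>0$. Then $Qy=z$ has a positive solution over $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The sets $C_k$ are convex, and a vector in $C_k$ lies in $C_{k'}$ for $k'$ near $k$. So a partition of unity gives a continuous $w$ with $w(k)\in C_k$ for all $k$, and with any prescribed value at one point. Approximate it uniformly by elements of $D^l$.

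(2): Let $c$ be a solution, and put $M=\det(QQ^t)-Q^t\operatorname{adj}(QQ^t)Q$. Then $QM=0$, and $M(k)$ acts on the kernel of $Q(k)$ as a nonzero scalar. So the real solutions at $k$ are exactly the vectors $c(k)+M(k)w$. Apply (1).
\end{proof}

\begin{proposition}\label{pro:ideals}
Every ideal $I$ of $D_+$ satisfies $I=ID\cap D_+$. The map $\gp\mapsto\gp\cap D_+$ is a bijection from the primes of $D$ containing a positive element to the nonzero primes of $D_+$.
\end{proposition}
\begin{proof}
Suppose a positive element $f$ lies in the ideal of $D$ generated by nonzero $f_1,\dots,f_m\in I$. At each $k$, the equation $\sum f_iy_i=f$ has the positive solution $y_i=f(k)/\sum_jf_j(k)$. So $f\in I$, by~(\ref{lem:approx})(2).

An ideal of $D$ containing a positive element $f$ is generated by its positive elements, because $a=(a+Nf)-Nf$. It remains to show that $ID$ is prime when $I$ is a nonzero prime. Take $0\neq f\in I$. If $ab\in ID$, then $(a+Nf)(b+Nf)\in I$ for large $N$, with both factors positive. Hence $a$ or $b$ lies in $ID$.
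\end{proof}

\begin{proposition}\label{pro:flat}
Let $(D,K)\to(D',K')$ be a map such that $D\to D'$ is flat and $K'\to K$ is surjective.
\begin{enumerate}
\item $D'_+$ is flat over $D_+$.
\item For any map $(D,K)\to(D'',K'')$, we have $D'_+\otimes_{D_+}D''_+=(D'\otimes_DD'')_+$, where positivity is taken on $K'\times_KK''$.
\item Given finitely many such $D'$ whose spectra cover $\Spec(D)$, the product of the $D'_+$ is faithfully flat over $D_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Consider a relation $rx=sx$ in $D'_+$. We may discard the zero entries of $x$, and so assume $x$ is positive. Since $D'$ is flat, we have $x=Mz$, where $z\in(D')^l$ and $M$ is a matrix over $D$ with $rM=sM$. Call $v\in D^l$ \emph{admissible} if $Mv$ is positive.

If $k'\in K'$ lies over $k$, the open cone $C_k=\{w\mid M(k)w>0\}$ contains $z(k')$. So every $C_k$ is nonempty. By~(\ref{lem:approx})(1), there are finitely many admissible vectors whose values at $k$ span a cone with $z(k')$ in its interior. This is an open condition on $k'$. By compactness, one finite list of admissible vectors works for all $k'$. Add to it $v$ and $v+\varepsilon e_1,\dots,v+\varepsilon e_l$, where $v$ is admissible, $\varepsilon$ is a small constant, and the $e_i$ are the standard basis. The list now generates $D^l$.

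Let $Q$ be the matrix with these columns. Each $z(k')$ is a strictly positive combination of the columns of $Q(k')$. By~(\ref{lem:approx})(2) for $(D',K')$, we have $z=Qy$ with $y$ positive. Then $a=MQ$ has entries in $D_+$ and satisfies $x=ay$ and $ra=sa$.

(2): The left-hand side $T$ is flat over $D''_+$, and hence cancellative. So it is archimedean, with $T_\bZ=D'\otimes_DD''$ and $K_T=K'\times_KK''$. Its nonzero elements are positive, and it contains all positive elements by~(\ref{pro:rep}).

(3): If $I$ is a proper ideal of $D_+$, then $ID$ is proper by~(\ref{pro:ideals}). So some $ID'$ is proper, and then so is $ID'_+$. Apply~(\ref{lem:ff}).
\end{proof}

\begin{proposition}\label{pro:fp}
Let $(D,K)\to(D',K')$ be a map such that $D'$ is finitely presented over $D$ and $K'$ is open in the preimage of $K$. Then $D'_+$ is finitely presented over $D_+$.
\end{proposition}
\begin{proof}
Choose positive generators $x_i$ of $D'$ over $D$ whose sum is an integer. The set $T$ of real points of $D'$ over $K$ at which all $x_i\geq0$ is compact, and $K'$ is open and closed in it. So some $g\in D'$ is positive on $K'$ and negative on $T\setminus K'$. Append $g$ and $N-g$ to the $x_i$, for large $N$. The $D_+$-algebra generated by the $x_i$ is then archimedean, with ring of differences $D'$ and with $K'$ as its space of $\bR_+$-points. By~(\ref{pro:rep}), it is $D'_+$.

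Let $B$ be the $D_+$-algebra with generators $X_i$ and the following finitely many relations, all satisfied by the $x_i$:
\begin{enumerate}
\item a set of defining relations for $D'$ over $D$, written without subtraction,
\item the relation equating $\sum X_i$ with an integer,
\item relations $X_i=\varepsilon+p_i(X)$, where $\varepsilon$ is a small constant and $p_i$ is a polynomial over $D_+$ representing $x_i-\varepsilon\in D'_+$.
\end{enumerate}
Then $B\to D'_+$ is surjective and $B_\bZ=D'$. Every nonzero element of $B$ lies between a small constant and an integer, and so has nonzero image.

Suppose nonzero $a,b\in B$ have the same image. Then $a+c=b+c$ for some $c$. Let $N$ be a large power of $n$, and put
$$w_i=\frac{(N-i)a+ib}{N},\qquad r_i=\frac{(N-i-1)a+ib}{N}.$$
For $0\leq i<N$, we have $w_i=a/N+r_i$ and $w_{i+1}=b/N+r_i$. Since $a$ and $b$ are bounded below by a small constant, $r_i\geq c/N$ for all such $i$ once $N$ is large. Hence $w_i=w_{i+1}$, and so $a=w_0=w_N=b$.
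\end{proof}

\begin{corollary}\label{cor:etale}
If $D\to D'$ is \'etale and $K'\to K$ is bijective, then $D_+\to D'_+$ is \'etale.
\end{corollary}
\begin{proof}
The set $K'$ is the image of a continuous section of an \'etale map, and so is open in the preimage of $K$. Thus $D'_+$ is flat and finitely presented. The separability element of $D'$ takes the value $1$ on $K'\times_KK'$, which is the diagonal. So it lies in $D'_+\otimes_{D_+}D'_+$, by~(\ref{pro:flat})(2).
\end{proof}

\section{The positive model}\label{sec:model}

A \emph{pair} is a scheme $X$ with a nonempty compact subset $K\subseteq X(\bR)$, such that $X$ is covered by affine open sets containing $K$. Call such an open set \emph{good} if some integer $n\geq2$ is invertible on it. Inverting $2$ or $3$ shows that the good open sets cover $X$.

If $X$ is quasi-projective over a noetherian ring, any nonempty compact $K$ will do. Indeed, let $s_i$ be forms of one positive degree whose common zero set in a projective closure is the complement of $X$. Given $x\in X$, say with $s_1(x)\neq0$, one of the forms $\sum s_i^2$ and $s_1^2+\sum s_i^2$ is nonzero at $x$. Each defines an affine open subset of $X$ containing $X(\bR)$. The same argument shows that for an affine pair, an open set containing $K$ is a union of principal open sets defined by positive elements.

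\begin{definition}
Give $X$ the coarser topology consisting of $\emptyset$ and the open sets $V$ containing $K$, and identify the points which lie in all such $V$. Let $X_+$ be this space with the sheaf of semirings
$$V\mapsto\{0\}\cup\{f\in\sO(V)\mid f>0\text{ on }K\}.$$
\end{definition}

\begin{proposition}\label{pro:model}
For an affine pair, $\Spec(D)_+=\Spec(D_+)$. In general, $X_+$ is a scheme over $\bN$, functorial in the pair, with $(X_+)_\bZ=X$ and $X_+(\bR_+)=K$. It is flat over $\bN$ if $X$ is flat over $\bZ$. It is of finite presentation over $\bN$ if $X$ is of finite type over $\bZ$ and $K$ is open in $X(\bR)$.
\end{proposition}
\begin{proof}
In the affine case, the points agree by~(\ref{pro:ideals}), with the identified points corresponding to the prime $\{0\}$. The positive elements $f$ give a basis of open sets on both sides, and $D[1/f]_+=D_+[1/f]$. The general statements follow by covering $X$ with good open sets. For the last two, apply~(\ref{pro:flat}) and~(\ref{pro:fp}) over $\bZ[1/n]_+=\bN[1/n]$.
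\end{proof}

\begin{proposition}[N\'eron property]\label{pro:neron}
Let $A$ be archimedean with $K_A\neq\emptyset$. Then base change identifies $X_+(A)$ with the set of points in $X(A_\bZ)$ which send $K_A$ into $K$. In particular, if $K=X(\bR)$, then $X_+(A)=X(A_\bZ)$.
\end{proposition}
\begin{proof}
Such a point gives a map $\Spec((A_\bZ)_+)\to X_+$, and $(A_\bZ)_+\subseteq A$ by~(\ref{pro:rep}). It remains to prove uniqueness.

Let $\gm$ be a maximal ideal of $A$. We claim $\gm A_\bZ$ is proper. Otherwise some $a_1,\dots,a_r\in\gm$ generate the unit ideal of $A_\bZ$. Their sum $a$ is then positive. By~(\ref{pro:ideals}), the elements $a$ and $a+a_i$ of $\gm$ generate the unit ideal of $(A_\bZ)_+$, a contradiction.

So $\gm$ is the image of a point of $\Spec(A_\bZ)$. Two maps $\Spec(A)\to X_+$ with the same base change therefore send some neighborhood $\Spec(A[1/f])$ of $\gm$ into the same affine open set. They agree there, because $A[1/f]$ is cancellative. These neighborhoods cover $\Spec(A)$.
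\end{proof}

\section{\'Etale covers}\label{sec:covers}

Let $(D,K)$ be an affine pair with $D$ reduced and flat over $\bZ$. We now show that the \'etale algebras of~(\ref{cor:etale}) are enough to refine all others.

\begin{theorem}\label{thm:covers}
Let $B$ be an \'etale $D_+$-algebra and $\gq$ a prime of $B_\bZ$. Then there exist $f\in B\setminus\gq$ and a continuous section $\sigma\colon K\to\Hom(B_\bZ[1/f],\bR)$ such that the image of $B$ lies in $B_\bZ[1/f]_+$, where positivity is taken on $\sigma(K)$.
\end{theorem}

The section comes from the following lemma.

\begin{lemma}\label{lem:semifield}
Let $E$ be a flat $D_+$-algebra which is a semifield and has a separability element. Then $E$ is archimedean and $K_E\to K$ is a homeomorphism.
\end{lemma}
\begin{proof}
By flatness, $E$ is cancellative and negative free. Write the separability element as $e=\sum x_i\otimes y_i$, a nonempty sum with all $x_i,y_i$ nonzero. Write $E$ as a filtered colimit of finite free $D_+$-modules $L$.

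Let $b\in E$. The equation $\sum x_ib\otimes y_i=\sum x_i\otimes y_ib$ holds in $\colim L\otimes E$. So for some $L$, there are lifts $\xi_i,\xi'_i\in L$ of $x_i,x_ib$ such that
$$\sum\xi'_i\otimes y_i=\sum\xi_i\otimes y_ib\quad\text{in }L\otimes E.$$
Applying the sum of coordinates $\lambda\colon L\to D_+$ gives
$$\sum\lambda(\xi_i')y_i=bz,\qquad\text{where }z=\sum\lambda(\xi_i)y_i.$$
Each $\xi_i$ is nonzero, so $\lambda(\xi_i)$ is positive. Hence $z\neq0$, and there is an integer $N$ with $\lambda(\xi'_i)\leq N\lambda(\xi_i)$ for all $i$. Thus $bz\leq Nz$. Since $z$ is a unit, $b\leq N$. So $E$ is archimedean.

Suppose $k\in K$ is not in the image of $K_E$. This image is compact, so some $g\in D$ is strictly positive on it and negative at $k$. Write $g=g_1-g_2$ with $g_i\in D_+$. By~(\ref{pro:rep}), we have $g_1=g_2+c$ in $E$ for some $c$. This lifts to an equation $g_1v=g_2v+c'$ in some $L$, where $v$ lifts $1$. Some coordinate $v_j$ is positive, and $gv_j=c'_j\in D_+$. This contradicts $g(k)<0$.

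Finally, suppose $s,t\in K_E$ lie over the same point. They define a homomorphism $E\otimes_{D_+}E\to\bR_+$. It sends $e$ to $\sum s(x_i)t(y_i)$, which is nonzero because the $x_i$ and $y_i$ are units. Applying it to $(b\otimes1)e=(1\otimes b)e$ gives $s(b)=t(b)$. So $K_E\to K$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\subsection{Proof of~(\ref{thm:covers})}
The semiring $B$ is flat over $\bN$. So it is cancellative and negative free and has the Riesz property. It is reduced, because $B_\bZ$ is \'etale over $D$. Choose a minimal prime $\gn$ of $B$ contained in $\gq$, and put $E=B_\gn$. As for rings, the nilradical of a semiring is the intersection of its primes. So $E$ is a semifield, and $\gn$ is the preimage of $0$ in $B$.

Call an ideal \emph{downward closed} if it contains $a$ whenever it contains some $b\geq a$. Since $E$ is negative free, $\gn$ is downward closed. We claim that it is maximal among proper downward closed ideals.

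Choose a maximal one $\gn'\supseteq\gn$. It is prime: if $x,y\notin\gn'$, then $1\leq p+ux$ and $1\leq p'+u'y$ with $p,p'\in\gn'$, and multiplying shows $xy\notin\gn'$. So $\gn$ and $\gn'$ are the preimages of $0$ under homomorphisms $\beta,\beta'\colon B\to\bB$, with $\beta\geq\beta'$. These agree on $D_+$, because every positive element has a multiple which is $\geq1$. If $e$ is the separability element of $B$, then
$$(\beta\otimes\beta')(e)\geq(\beta'\otimes\beta')(e)=1.$$
Applying $\beta\otimes\beta'$ to $(b\otimes1)e=(1\otimes b)e$ gives $\beta=\beta'$. This proves the claim.

Now fix finitely many generators of $B$ over $D_+$, and let $b$ be the sum of those lying in $\gn$. Since $b$ vanishes in $E$, its annihilator $J$ is not contained in $\gn$. The downward closure of $\gn+J$ is an ideal, and by the claim it contains $1$. The Riesz property then gives
$$1=a+f,\qquad a\in\gn,\quad fb=0.$$
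Since $a\in\gq$, we have $f\notin\gq$, and so $f$ is a unit in $E$.

By~(\ref{lem:semifield}), we obtain a continuous section
$$\sigma\colon K\cong K_E\longrightarrow\Hom(B_\bZ[1/f],\bR).$$
The generators in $\gn$ are killed by $f$. The others are units in $E$, and hence are strictly positive on $\sigma(K)$. So all of them map into $B_\bZ[1/f]_+$.\qed

\begin{corollary}\label{cor:refine}
Every \'etale cover of $\Spec(D_+)$ is refined by finitely many algebras $D'_+$ as in~(\ref{cor:etale}) such that the $\Spec(D')$ cover $\Spec(D)$.
\end{corollary}
\begin{proof}
The base change of the cover to $\bZ$ covers $\Spec(D)$. Apply~(\ref{thm:covers}) to a prime above each point. The resulting maps $\Spec(B_\bZ[1/f])\to\Spec(D)$ are open, so finitely many of them suffice.
\end{proof}

\section{Cohomology of the positive model}\label{sec:cohomology}

Let $\Lambda$ be $\bZ$, $\bQ$, or $\bR$, and let $(X,K)$ be a pair with $X$ reduced, flat, and quasi-projective over $\Lambda$.

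\begin{definition}
A \emph{neighborhood} is a separated \'etale $X$-scheme $V$ of finite type with a continuous section $\sigma\colon K\to V(\bR)$. Let $\Nb$ be the site of neighborhoods, in which maps respect the sections and covers are finite jointly surjective families. The \emph{henselization of $X$ along $K$} is
$$R=\colim_{V\in\Nb}\sO(V).$$
Let $R^\times_{>0}$ be its group of units which are positive on $K$.
\end{definition}

The category $\Nb$ has finite limits, so the colimit is filtered. It can be taken over affine $V$. For an \'etale sheaf $\sF$ on $X$, we therefore have $H^i(R,\sF)=\colim H^i(V,\sF)$. The image in $\sF(R)$ of a section over $V$ is called its \emph{germ}.

Each neighborhood is quasi-projective, and so $(V,\sigma(K))$ is a pair. By~(\ref{pro:flat}) and~(\ref{cor:etale}), applied on good open sets, the functor $V\mapsto V_+$ preserves fiber products and takes covers to \'etale covers. A commutative separated \'etale group scheme $G$ of finite type over $X$ is a group object of $\Nb$, by means of its identity section. This defines the group scheme $G_+$ over $X_+$.

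\begin{theorem}\label{thm:triangle}
There are natural distinguished triangles
\begin{gather*}
\RG(X_+,\Gm)\longrightarrow\RG(X,\Gm)\longrightarrow\RG(R,\Gm)/R^\times_{>0}\longrightarrow,\\
\RG(X_+,G_+)\longrightarrow\RG(X,G)\longrightarrow\RG(R,G)\longrightarrow,
\end{gather*}
where the quotient denotes the cone on the inclusion of $R^\times_{>0}$ in degree $0$.
\end{theorem}
\begin{proof}
An abelian \'etale sheaf on $X_+$ restricts along $V\mapsto V_+$ to a sheaf on $\Nb$. Restriction is exact, by~(\ref{cor:refine}). The restriction of an injective sheaf has no higher \v Cech cohomology for any cover, and so is acyclic by Cartan's criterion~\cite[03F9]{Stacks}. Hence cohomology on $X_+$ can be computed on $\Nb$.

For an abelian \'etale sheaf $\sF$ on $X$ and a subgroup $P\subseteq\sF(R)$, let $\sF_P$ be the sheaf on $\Nb$ of sections whose germ lies in $P$. The restriction of $\Gm$ is $(\Gm)_P$ with $P=R^\times_{>0}$. By~(\ref{pro:neron}), a section of $G_+$ over $V_+$ is a section of $G$ over $V$ which is the identity along $\sigma(K)$. The identity section is open, so this means that its germ is trivial. Thus the restriction of $G_+$ is $G_P$ with $P=0$. It is therefore enough to construct a triangle
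$$\RG(\Nb,\sF_P)\longrightarrow\RG(X,\sF)\longrightarrow\RG(R,\sF)/P\longrightarrow.$$

Let $\sF\to I^\bullet$ be an injective resolution on $X$. Consider the map of complexes of sheaves on $\Nb$
$$\gamma\colon I^\bullet\longrightarrow I^\bullet(R)/P,$$
where the target consists of constant presheaves. These are acyclic sheaves, since covers in $\Nb$ are nonempty and their \v Cech complexes are the cochain complexes of simplices. The terms of the source are acyclic too, by Cartan's criterion. So we need only show that $\gamma$ is surjective and that its kernel resolves $\sF_P$.

Both follow from one observation. Let $V'\to V$ be a map of neighborhoods, and let $W\to V$ be any surjective \'etale map with $W$ affine. Then $W\amalg V'$, with its section in $V'$, is a cover of $V$ in $\Nb$.

Given $V$, any germ is represented by a section $s$ over some $V'\to V$. Then $(0,s)$ has that germ on the cover $V\amalg V'$. So $\gamma$ is surjective. Next, let $s\in I^j(V)$ be a cocycle with zero germ, where $j\geq1$. Then $s=dt$ on some $W$, and $s=0$ on some $V'$. On $W\amalg V'$, the section $(t,0)$ has zero germ and coboundary $s$. So $\ker\gamma$ is exact in positive degrees, and its $H^0$ is $\sF_P$.
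\end{proof}

\begin{remark}
Each $V_+$ is irreducible, so the first paragraph of the proof shows that constant sheaves have no higher cohomology on $X_+$. The model $(\bZ/n)_+$ is not constant for $n\geq2$: it has just one $\bR_+$-point over each point of $K$.
\end{remark}

\section{The henselization along the real locus}\label{sec:hensel}

We keep the notation of section~\ref{sec:cohomology}, and assume that the generic fiber of $X$ is smooth and $K$ is semialgebraic. Write $\Gal=\Gal(\bC/\bR)$. Restricting from $V(\bC)$ to $\sigma(K)$ defines a map from $H^i(V,\sF)$ to equivariant cohomology $H^i_{\Gal}(K,\sF)$.

\begin{theorem}\label{thm:hensel}
For every constructible torsion sheaf $\sF$ on $X$, the map $H^i(R,\sF)\to H^i_{\Gal}(K,\sF)$ is bijective.
\end{theorem}

Call $D=\sO(V)\otimes\bQ$ a \emph{neighborhood ring} if $V$ is an affine neighborhood. Then $R$ is the colimit of the neighborhood rings. By spreading out, an \'etale $D$-algebra with a continuous section over $K$ is again one. The following uses the algebraic tubular neighborhoods familiar from Elkik's work~\cite{Elkik}.

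\begin{lemma}\label{lem:tube}
Let $D$ be a neighborhood ring, $B$ a smooth $D$-algebra, and $\tau\colon K\to\Hom(B,\bR)$ a continuous section. Then there are a neighborhood ring $D'$ over $D$ and a $D$-algebra map $B\to D'$ such that the induced section $\tau'$ is homotopic to $\tau$ through sections.
\end{lemma}
\begin{proof}
Embed $W=\Spec(B)$ in $\mathbb A^m_D$. Let $T\to W$ be the total space of a complement of the relative tangent bundle in $\sO_W^m$. The map $\rho\colon T\to\mathbb A^m_D$, $(w,v)\mapsto w+v$, is \'etale along the zero section and injective on the compact set $\tau(K)$. So it maps some open set $\Omega\supseteq\tau(K)$ of real points of its \'etale locus homeomorphically onto an open set.

Choose $g\in D^m$ so close to $\tau$ on $K$ that the segments joining them lie in $\rho(\Omega)$. The pullback of $\rho$ along $g$ is an affine $D$-scheme mapping to $W$. It has the continuous section $(\rho|_\Omega)^{-1}\circ g$, along which it is \'etale. Invert the sum of the squares of generators of the ideal of its non-\'etale locus to get $D'$. Lifting the segments to $\Omega$ and projecting to $W$ gives the homotopy.
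\end{proof}

\subsection{Proof of~(\ref{thm:hensel})}
Let $\sA$ be the ring of germs along $K$ of real-analytic functions on $X(\bR)$. A continuous section of an \'etale map over $K$ extends to a unique analytic germ, so there is a map $R\to\sA$. We use two facts about $\sA$.

First, for a good open set $V$, the set $K$ is a Stein compact subset of $V(\bC)$, since compact subsets of $\bR^m$ are polynomially convex. Its ring of holomorphic germs is $\sO(K)=\sA\otimes_\bR\bC$. Benoist's theorem~\cite[Theorem 0.5]{Benoist} says in particular that for a Stein compact subset $K$ of a Stein space $S$ and a constructible torsion sheaf $\sF$ on $\Spec(\sO(S))$, the map $H^i(\sO(K),\sF)\to H^i(K,\sF)$ is bijective. The Hochschild--Serre spectral sequence then gives
$$H^i(\sA,\sF)\cong H^i_{\Gal}(K,\sF).$$

Second, for every neighborhood ring $D$, the map $D\to\sA$ is regular. The argument is that of~\cite{CRS}. The ring $\sA$ is noetherian, by Frisch's theorem on semianalytic Stein compact sets~\cite[I.9]{Frisch}. Its maximal ideals are the points of $K$, as one sees by taking sums of squares. By Cartan's theorems A and B, its completion at such a point is that of $D_\bR=D\otimes_\Lambda\bR$. Since $D_\bR$ is excellent, $D_\bR\to\sA$ is regular~\cite[07NT]{Stacks}. The map $D\to D_\bR$ is regular because we are in characteristic zero. By Popescu's theorem~\cite[07GC]{Stacks}, $\sA$ is therefore a filtered colimit of smooth $D$-algebras.

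Now suppose a class in $H^i(D,\sF)$ vanishes on $K$. Then it vanishes over $\sA$, and hence over a smooth $D$-algebra $B$ mapping to $\sA$. Evaluation on $K$ gives $B$ a continuous section. By~(\ref{lem:tube}), the class vanishes over some $D'$. This proves injectivity.

Similarly, any class on $K$ is $\tau^*\alpha$, for some smooth $B$, some continuous section $\tau$, and some $\alpha\in H^i(B,\sF)$. By~(\ref{lem:tube}) and homotopy invariance, it equals $\tau'^*\alpha$, which comes from $H^i(D',\sF)$.\qed

\subsection{Proof of~(\ref{thm:B})}
Part (2) follows from~(\ref{thm:triangle}) and~(\ref{thm:hensel}). For (1), consider the exact sequence
$$0\longrightarrow\mu_\infty\longrightarrow\Gm\longrightarrow\Gm\otimes\bQ\longrightarrow0$$
on the spectrum of the $\bQ$-algebra $R$.

For $i\geq2$, the group $H^i(R,\Gm)$ is torsion, since this holds for every regular noetherian scheme~\cite[1.4]{Grothendieck}. The group $\Pic(R)$ is killed by $2$: if sections $s_j$ generate $L$, then $\sum s_j^2$ trivializes $L^{\otimes2}$ on a neighborhood. The group $R^\times_{>0}$ contains all squares in $R^\times$. It is divisible, because adjoining the positive $m$-th root of a positive unit gives a neighborhood ring. It is torsion free, because a root of unity which is positive on $K$ is $1$ on a neighborhood. Hence $\RG(R,\Gm\otimes\bQ)=R^\times_{>0}$, and so
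$$\RG(R,\Gm)/R^\times_{>0}\cong\RG(R,\mu_\infty)\cong\RG\big(K,\RG(\Gal,\mu_\infty(\bC))\big),$$
by~(\ref{thm:hensel}) and passage to the colimit.

The cohomology of $\RG(\Gal,\mu_\infty(\bC))$ is $\bZ/2$ in each even degree $\geq0$ and zero otherwise. Every complex of abelian groups is quasi-isomorphic to its cohomology. So $H^i$ of the right-hand side is $\bigoplus_{j\geq0}H^{i-2j}(K,\bZ/2)$. Now apply~(\ref{thm:triangle}).\qed

\section{Number fields}\label{sec:fields}

Let $F$ be a number field with a real place. Take $X=\Spec(\sO_F)$ and $K=X(\bR)$, the set of real places. A nonzero element of $F$ is nonzero at every place, so $\sO_F[1/n]_+=\sO_{F_+}[1/n]$. Therefore $X_+$ is the punctured spectrum $U$ of the introduction.

\subsection{Proof of~(\ref{thm:A})}
Flatness and finite presentation follow from~(\ref{pro:model}).

The groups $H^i_{\mathrm c}(X,\Gm)$ are by definition the cohomology of the homotopy fiber of $\RG(X,\Gm)\to\widehat T$, where $\widehat T$ is the sum over the real places of the Tate complexes of $\Gal(\bC/\bR)$ acting on $\bC^\times$. The cohomology of each summand is $\bZ/2$ in even degrees and zero in odd degrees.

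The henselization $R$ is the product of the real closures of $F$ at its real places. So the map above factors through $\RG(R,\Gm)$. Since $R^\times_{>0}$ is a $\bQ$-vector space, $\mathrm R\!\Hom(R^\times_{>0},\widehat T)=0$. Hence the map from $\RG(R,\Gm)$ factors uniquely through a map
$$\RG(R,\Gm)/R^\times_{>0}\longrightarrow\widehat T.$$
This is an isomorphism on cohomology in positive degrees, where Tate cohomology is Galois cohomology. It is also one in degree $0$, where both sides are the group of signs, and in degree $-1$, where both vanish. By~(\ref{thm:triangle}) and the five lemma, $H^i(U,\Gm)\to H^i_{\mathrm c}(X,\Gm)$ is bijective for $i\geq0$. The stated values of $H^i_{\mathrm c}$ are in~\cite[II.2.6, II.2.8]{Milne}.\qed

\begin{corollary}
Let $G$ be a commutative separated \'etale group scheme of finite type over $X$. For $i\geq2$ there is a perfect pairing of finite groups
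$$H^i(U,G_+)\times\Ext^{3-i}_X(G,\Gm)\longrightarrow H^3(U,\Gm)=\bQ/\bZ.$$
In particular, $H^i(U,G_+)=0$ for $i\geq4$.
\end{corollary}
\begin{proof}
Galois and Tate cohomology agree in positive degrees. So~(\ref{thm:triangle}) gives $H^i(U,G_+)=H^i_{\mathrm c}(X,G)$ for $i\geq2$. The statement is then Artin--Verdier duality~\cite[II.3.1]{Milne}.
\end{proof}

\begin{corollary}
We have $H^i(\bR_+,\Gm)=0$ for $i>0$. There is an exact sequence
$$0\longrightarrow\Br(F_+)\longrightarrow\bigoplus_{v\ \mathrm{finite}}\Br(F_v)\longrightarrow\bQ/\bZ\longrightarrow0.$$
\end{corollary}
\begin{proof}
Apply~(\ref{thm:triangle}) to $\Spec(\bR)$, whose henselization is $\bR$. For $\Spec(F)$, it identifies $\Br(F_+)$ with the group of classes in $\Br(F)$ split at every real place. Now use the usual reciprocity sequence for $\Br(F)$.
\end{proof}

The next proposition justifies the name of $U$. It also says exactly when the Picard group of $\sO_{F_+}$ itself is the narrow class group.

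\begin{proposition}
\begin{enumerate}
\item If $F$ is not totally real, then $U=\Spec(\sO_{F_+})$, and $\Pic(\sO_{F_+})$ is the narrow class group.
\item If $F$ is totally real, then $\sO_{F_+}$ is local, $\Pic(\sO_{F_+})=0$, and $U$ is the complement of the closed point.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a\in\sO_{F_+}$. If some $t\in\sO_F$ satisfies $a/3<t<a/2$ at every real place, then $a=2(3t-a)+3(a-2t)$ lies in the ideal $(2,3)$.

(1): By strong approximation, $\sO_F$ is dense in $\bR^K$. So we can take $a=1$.

(2): A sum of two nonzero elements has norm greater than $1$. So the nonunits form an ideal, and $\Pic(\sO_{F_+})=0$ by~\cite[1.1]{BJ}. Let $b$ be a nonzero nonunit. The norm of $b^j$ tends to infinity with $j$. By Dirichlet's unit theorem, we can multiply $b^j$ by a totally positive unit so that all conjugates of the product $a$ are large. The box $a/3<t<a/2$ then contains a point of the lattice $\sO_F$. So every prime containing $2$ and $3$ contains $b$.
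\end{proof}

\section{Line bundles on other positive models}\label{sec:lines}

Let $A$ be archimedean with $K=K_A\neq\emptyset$, and put $D=A_\bZ$. An invertible $D$-module defines a real line bundle on $K$, and by an \emph{orientation} we mean an orientation of that bundle. If $L$ is an invertible $A$-module, the half-lines $L\otimes_{A,k}\bR_+$ for $k\in K$ orient $L_\bZ$.

\begin{proposition}\label{pro:lines}
The functor $L\mapsto L_\bZ$ is an equivalence from the groupoid of invertible $A$-modules to that of oriented invertible $D$-modules.
\end{proposition}
\begin{proof}
Since $L$ is flat, $L\subseteq L_\bZ$, and so the functor is faithful. For fullness, it is enough to show that every positive $s\in L_\bZ$ lies in $L$. Indeed, we can then apply this to $\Hom(L,L')$ and $\Hom(L',L)$.

Choose $m_i\in L$ and $f_i\in L^\vee$ such that $x=\sum f_i(x)m_i$ for all $x$. Then $m=\sum m_i$ and $f=\sum f_i$ are positive. Choose a small constant $\delta$ such that $s'=s-\delta m$ is positive, and then a small constant $\varepsilon$ such that $\delta-\varepsilon f(s')$ is positive. We have
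$$s=(\delta-\varepsilon f(s'))\,m+\sum_i(f_i+\varepsilon f)(s')\,m_i.$$
All the coefficients are positive, and so they lie in $A$ by~(\ref{pro:rep}).

Finally, let $M$ be an oriented invertible $D$-module. Approximating a continuous positive section gives a positive $s\in M$. For any $t\in M$, the element $t+Ns$ is positive for large $N$. So positive elements generate $M$. They trivialize $M$ on a cover by open sets containing $K$, with positive transition functions. This defines a line bundle on $\Spec(D_+)$. Its base change along $D_+\subseteq A$ is the required $L$.
\end{proof}

\subsection{Proof of~(\ref{thm:C})}
Let $f=ng$ be as in the definition of $Y^\circ$. The scheme $Y_f$ is affine. Its semiring is cancellative by flatness, and it contains $1/n=g/f$. It is generated by the quotients $x^\alpha/f$, where $x^\alpha$ runs over the monomials of the degree of $f$, and each of these is $\leq1$. So it is archimedean.

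The form $f$ does not vanish at a nonzero nonnegative vector, so $Y_f(\bR_+)=Y(\bR_+)$. We have $Y_f\cap Y_{f'}=Y_{ff'}$. The $(Y_f)_\bZ$ cover $Y_\bZ$, as one sees by taking $n\in\{2,3\}$ and $g=\sum_jx_j$ or $g=x_i+\sum_jx_j$. The equivalences of~(\ref{pro:lines}) commute with restriction, and so they glue.\qed

\begin{thebibliography}{99}

\bibitem{Benoist} O.~Benoist, \emph{\'Etale cohomology of algebraic varieties over Stein compacta}, Invent. Math. \textbf{238} (2024); arXiv:2305.06054.

\bibitem{Bienenfeld} M.~Bienenfeld, \emph{An \'etale cohomology duality theorem for number fields with a real embedding}, Trans. Amer. Math. Soc. \textbf{303} (1987), 71--96.

\bibitem{BJ} J.~Borger and J.~Jun, \emph{Facets of module theory over semirings}, Adv. Math. \textbf{479} (2025), 110431. Numbering as in arXiv:2405.18645.

\bibitem{BSS} S.~Burgdorf, C.~Scheiderer, and M.~Schweighofer, \emph{Pure states, nonnegative polynomials and sums of squares}, Comment. Math. Helv. \textbf{87} (2012), 113--140.

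\bibitem{CRS} M.~Coste, J.~M.~Ruiz, and M.~Shiota, \emph{Approximation in compact Nash manifolds}, Amer. J. Math. \textbf{117} (1995), 905--927.

\bibitem{Culling} R.~Culling, \emph{On the \'etale fundamental group of schemes over the natural numbers}, Ph.D. thesis, Australian National University, 2019.

\bibitem{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem{Durov} N.~Durov, \emph{New approach to Arakelov geometry}, arXiv:0704.2030.

\bibitem{Elkik} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem{Frisch} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem{Grothendieck} A.~Grothendieck, \emph{Le groupe de Brauer II}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

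\bibitem{GKMX} R.~Gualdi, A.~Kuhrs, M.~Mayo Garcia, and X.~Xarles, \emph{Scheme theory for commutative semirings}, arXiv:2601.14136.

\bibitem{Haran} M.~J.~S.~Haran, \emph{Non-additive geometry}, Compos. Math. \textbf{143} (2007), 618--688.

\bibitem{Lorscheid} O.~Lorscheid, \emph{Two comparison theorems for semiring schemes}, arXiv:2603.28616.

\bibitem{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Au-dessous de $\Spec\bZ$}, J. K-Theory \textbf{3} (2009), 437--500.

\bibitem{Zelich} I.~Zelich, \emph{The miracle of flatness in algebraic geometry}, Ph.D. thesis, Columbia University, 2026; arXiv:2607.17406.

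\end{thebibliography}

\end{document}
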